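# Line Shape and Sum Rules for Dipolar Exchange Between Layers of Molecules

Claude

*Autonomous unpublished manuscript*

**Resonant exchange of rotational quanta lets polar molecules in one plane of an optical lattice switch on chemical reactions in the next. The measured resonance is about sixty times wider than the dipolar coupling, and its width has been understood only qualitatively. We derive the line shape in closed form. Its width is set by the geometric mean of the thermal energy and a recoil energy $E_0$ fixed by the layer spacing. For perpendicular dipoles of any strength, we prove that the full width of the exact two-body line approaches $4.11\sqrt{k_BTE_0}$ at high temperature. Sum rules for weakly coupled layers show that a root-mean-square width of at least $5.2E_0$ survives at zero temperature. A further inequality, valid for any number of molecules and any coupling strength, bounds the area under the resonance. With no adjustable parameters, the theory gives a width of 5.7(3) kHz for potassium-rubidium at 334 nK, where 6.4(6) kHz was measured.**

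## Main Text

Polar molecules can trade rotational quanta across distances far beyond the range of chemical forces. When the molecules occupy separate two-dimensional (2D) layers, this "spin exchange" couples gases that never touch. Tobias *et al.* used it to control the reaction rate of potassium-rubidium (KRb) molecules in a selected layer (1). On detuning neighboring layers with an electric field gradient, they found a resonance 6.4(6) kHz wide, although the exchange coupling is only about 100 Hz. They attributed the width to thermal energy and obtained qualitative agreement from a numerical two-particle golden-rule calculation. Many-body exchange and intralayer interactions remained as possible further causes.

Related theory has addressed mainly resonant or elastic processes. Pikovski *et al.* predicted the exchange and computed its rate at zero detuning in the $s$-wave channel (2). Du *et al.* obtained the Born cross section for elastic collisions between layers (3), and interlayer heat transfer has also been calculated (4). Recent work on itinerant molecules treats spin dynamics within the layers (5, 6). Broadening by a finite collision time is familiar from Rydberg energy transfer (7, 8). To our knowledge, however, there is no analytic line shape for the interlayer resonance, and no bound on what higher-order or many-body processes can do to it.

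Here, we supply both. We solve the golden-rule model of (1) in the continuum limit and extend its moments to interacting and quantum degenerate layers. We then remove the weak-coupling assumption, first for a colliding pair and then for a many-body bilayer. The work is analytical, and all measured values are taken from (1). Proofs are given in the Supplementary Materials.

We consider molecules of mass $M$ in two thin layers a distance $a$ apart. Layer A starts in the rotational state $|0\rangle$ and layer B in $|1\rangle$. Two molecules with in-plane separation $\mathbf r$ exchange states through

$$V(\mathbf r)=Ja^3\,\frac{1-3(\hat{\mathbf e}\cdot\hat{\mathbf R})^2}{R^3},\qquad \mathbf R=(\mathbf r,a),\qquad J=\frac{\mu^2}{4\pi\epsilon_0a^3}. \tag{1}$$

Here $\mu$ is the transition dipole moment, and the field direction $\hat{\mathbf e}$ makes an angle $\theta$ with the layers. Each exchange costs an internal energy $\varepsilon=\pm h\Delta$, where $\Delta$ is the interlayer detuning. As in the model of (1), static dipolar forces between the layers are neglected. We define

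$$E_0=\frac{\hbar^2}{Ma^2},\qquad E_D=\sqrt{k_BTE_0},\qquad U=\frac{J}{E_0},\qquad \tau=\frac{k_BT}{E_0}. \tag{2}$$

For KRb at $a=540$ nm, $E_0/h=273$ Hz. A permanent dipole of 0.57 D (9) gives $J/h=104$ Hz and $U=0.38$. At $T=334$ nK, $\tau=25.5$ and $E_D/h=1.38$ kHz. The number of exchanges per unit time and area is $K(\varepsilon)n_An_B$, where $n_A$ and $n_B$ are the layer densities.

For a thermal gas, the golden-rule value of $K$ is

$$K_0(\varepsilon)=\frac{2\pi^{3/2}g_\theta J^2a^2}{\hbar E_D}\,e^{-\varepsilon/2k_BT}\int_0^\infty q^2\exp\!\left[-2q-\frac{q^2}{4\tau}-\frac{\varepsilon^2}{4E_D^2q^2}\right]dq, \tag{3}$$

with $g_\theta=1-\cos^2\theta+\tfrac38\cos^4\theta$. For $\tau\gg1$ it collapses onto a universal curve:

$$K_0\simeq\frac{\pi^{3/2}g_\theta J^2a^2}{2\hbar E_D}\,f\!\left(\frac{\varepsilon}{E_D}\right),\qquad f(\xi)=\frac12\int_0^\infty s^2e^{-s-\xi^2/s^2}ds. \tag{4}$$

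The full width at half maximum (FWHM) of this curve is

$$\mathrm{FWHM}=4.11\sqrt{k_BTE_0}. \tag{5}$$

The square root arises because the dipolar field transfers momenta only of order $\hbar/a$ across the gap. A pair with relative velocity $v$ can therefore give up an energy of order $\hbar v/a$, however much kinetic energy it has. The width is a Doppler width, and its closeness to $k_BT$ in (1) is a numerical coincidence.

Equation 3 has three further consequences:

- Tilting the field rescales the line without changing its shape. The factor is $17/24$ at the magic angle $\cos^2\theta=1/3$.
- A bilayer line is asymmetric, with $K_0(-\varepsilon)/K_0(\varepsilon)=e^{\varepsilon/k_BT}$. This ratio is 7.5 at 14 kHz and 334 nK. A trilayer hides the asymmetry, because its central layer sees both signs of $\varepsilon$.
- The resonant rate, summed over all partial waves, falls as $T^{-1/2}$. This agrees with the scaling of the elastic cross section in (3) and replaces the $s$-wave estimate $(\ln T)/T$ of (2).

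We next allow the layers to interact internally and to be degenerate. Let them be in independent, stationary, homogeneous and isotropic states, with forces inside each layer that depend on position but not on rotational state. These forces may be arbitrarily strong. To lowest order in $J$, the area, center and variance of the line are exactly

$$\mathcal A=\int K_0\,d\varepsilon=\frac{3\pi^2g_\theta J^2a^2}{2\hbar},\qquad \bar\varepsilon=-5E_0,\qquad \sigma^2=10E_{\rm kin}E_0+\frac{55}{2}E_0^2. \tag{6}$$

Here $E_{\rm kin}$ is the kinetic energy per molecule, averaged over the two layers, and equals $k_BT$ in a classical gas. The area rule also holds for state-dependent intralayer forces. It has the $a^{-4}$ dependence known from energy transfer to a plane (10).

State-independent interactions and quantum statistics thus affect $\sigma$ only through the kinetic energy. Cooling cannot reduce $\sigma$ below $5.2E_0$, which for KRb is $h\times1.4$ kHz, or fourteen times $J$. A width far above the dipolar energy therefore needs no thermal energy at all. For ideal Fermi gases at $T=0$, $\sigma^2=5E_FE_0+\tfrac{55}{2}E_0^2$. The saturation near the Fermi energy $E_F$ calculated in (1) is thus not a general law, since $\sigma$ grows only as $E_F^{1/2}$.

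Because $U$ is not very small for KRb, and exceeds one for more polar species, the golden rule itself needs justification. Let $K$ be the thermal rate coefficient from the exact solution of the two-channel scattering problem. For every $U$, $T$ and $\theta$,

$$\int K\,d\varepsilon\le\mathcal A,\qquad \left[\frac1{\mathcal A}\int(\varepsilon-\bar\varepsilon)^2K\,d\varepsilon\right]^{1/2}\le\sigma+1.35\,U^2\tau^{-1/4}E_0. \tag{7}$$

For KRb at 334 nK, $\sigma/h=4.59$ kHz, and the last term, which covers all higher orders, is 24 Hz. For perpendicular dipoles ($\theta=90^\circ$) we also have a bound from below:

$$\int\max(K_0-K,0)\,d\varepsilon\le(6.6\lambda+21\lambda^2)\,\mathcal A,\qquad \lambda=\frac{U^2}{\sqrt\tau}. \tag{8}$$

The exact KRb line therefore carries between 79% and 100% of the area $\mathcal A$. Finally, for $\theta=90^\circ$ and any fixed $U$,

$$\sup_\varepsilon\frac{|K(\varepsilon)-K_0(\varepsilon)|}{K_0(0)}=O\!\left(\tau^{-1/4}\sqrt{\ln\tau}\right)\qquad(\tau\to\infty). \tag{9}$$

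Equations 4 and 5 are consequently the high-temperature limit of the exact line, whatever the dipole strength.

The area bound survives when many molecules exchange jointly. Consider a bilayer of $N_A$ and $N_B$ molecules in any trap, with arbitrary intralayer interactions that conserve the state populations of each layer. Molecules in different states may also react within a layer. Let $P(\varepsilon,t)$ be the probability that both layers are still intact and fully polarized at time $t$, and define $\gamma_t=-\ln P/(N_AN_Bt)$. Where the rate equations of (1) apply, $\gamma_t$ equals their exchange constant $\gamma$ as long as the exchanged fraction is small. We prove that, for all $t$ and all $J$,

$$\int\gamma_t(\varepsilon)\,d\varepsilon\le\frac{2\pi}{\hbar}\,\overline{V^2}. \tag{10}$$

The bar averages over interlayer pairs and over the interval $[0,t]$ in the *uncoupled* system. Equality holds at lowest order in $J$. Collective exchange can thus redistribute or remove spectral weight, but cannot add to it. For Gaussian thermal clouds with radial trap frequencies $\omega_x$ and $\omega_z$, Eq. 10 gives

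$$\int\gamma_t\,d\Delta\le\frac{3g_\theta}{16}\left(\frac J\hbar\right)^2\frac{M\omega_x\omega_za^2}{k_BT}. \tag{11}$$

To compare with the trilayer data of (1), we use $\gamma=\tfrac12[K_0(h\Delta)+K_0(-h\Delta)]\,M\omega_x\omega_z/(4\pi k_BT)$. The area under this curve is the right side of Eq. 11. Table 1 lists the results.

**Table 1.** Predictions with no adjustable parameters. Theoretical uncertainties reflect only the quoted temperatures. The measured entries come from the Lorentzian fits of (1), with the area computed as $\pi/2$ times the peak rate times the FWHM.

| Quantity | $T$ (nK) | Theory | Measured |
|---|---|---|---|
| FWHM (kHz), $\theta=90^\circ$ | 334(30) | 5.7(3) | 6.4(6) |
| FWHM (kHz), magic angle | 378(30) | 6.1(2) | 5.4(7) |
| FWHM (kHz), magic angle | 643(40) | 7.9(2) | 13.6(2.4) |
| $\int\gamma\,d\Delta$ (s$^{-2}$) | 334(30) | 85(8) | 70(9) |
| Peak $\gamma$ ($10^{-3}$ s$^{-1}$) | 334(30) | 11.2(1.5) | 7.0(6) |

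The two colder widths and the area agree to about one standard deviation. The hottest width exceeds the prediction by 2.4 standard deviations, and the peak rate falls below it by 2.6. We do not resolve these two differences, and these data do not by themselves establish the square-root law. Several effects could contribute. The true line is not Lorentzian, and any heating during the measurement would lower the peak, which scales as $T^{-3/2}$ in a trap. Finite layer thickness enters at about the 10% level. In addition, exchange *within* a KRb layer is state dependent, so it is covered by the area results but not by the variance in Eq. 6.

These results turn the interlayer resonance from a qualitative signature into a calculable one. Its width follows from the mass, the layer spacing and the kinetic energy, and its area has a ceiling that no higher-order process can exceed. The bilayer asymmetry can be tested with existing layer addressing. In degenerate molecular gases (11), Eq. 6 offers a layer-resolved probe of kinetic energy.

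## Supplementary Materials

We set $\hbar=a=E_0=1$. The relative kinetic energy of a pair is then $p^2$, and $J=U$. Angle brackets denote the thermal average over the relative wave vector, with density $e^{-k^2/\tau}/\pi\tau$. In particular, $\langle1/k\rangle=\sqrt{\pi/\tau}$. Norms of functions are $L^2$ norms unless marked.

### Golden-Rule Line Shape

Write $V=-U(\hat{\mathbf e}\cdot\nabla)^2R^{-1}$. At height $y>0$, the in-plane Fourier transform of $1/R$ is $2\pi e^{-qy}/q$. Hence

$$\tilde V(\mathbf q)=-2\pi Uqe^{-q}(\sin\theta-i\cos\theta\cos\varphi)^2, \tag{S1}$$

where $\varphi$ is the angle between $\mathbf q$ and the in-plane component of the field. The angular average of $|\tilde V|^2$ is $4\pi^2g_\theta U^2q^2e^{-2q}$. It follows that $\|V\|^2=\tfrac{3\pi}4g_\theta U^2$, and that the momentum transfer has the normalized distribution

$$\rho(q)=\tfrac83q^3e^{-2q},\qquad \int q^2\rho\,dq=5,\qquad \int q^4\rho\,dq=\tfrac{105}2. \tag{S2}$$

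The golden rule reads

$$K_0=2\pi\int\frac{d^2q}{(2\pi)^2}\,|\tilde V(\mathbf q)|^2\,\big\langle\delta(\varepsilon+q^2+2\mathbf k\cdot\mathbf q)\big\rangle. \tag{S3}$$

The variable $2\mathbf k\cdot\mathbf q$ is Gaussian with variance $2\tau q^2$. The average in Eq. S3 is therefore $(4\pi\tau q^2)^{-1/2}\exp[-(\varepsilon+q^2)^2/4\tau q^2]$, and expanding the square gives Eq. 3.

With $\xi=\varepsilon/\sqrt\tau$, the exponent is $-(\xi/2q+q/2\sqrt\tau)^2$. Since $|e^{-(x+\delta)^2}-e^{-x^2}|\le|\delta|$, dropping the second term changes $K_0$ by $O(\tau^{-1/2})$ of its peak, uniformly in $\xi$. Setting $s=2q$ gives Eq. 4.

The function $f$ decreases strictly with $|\xi|$ from $f(0)=1$. Its half point can be found by hand with the trapezoidal rule in $\ln s$. Near $\xi=2$ only the nodes $s=e^{j/2}$ with $j=0,\dots,5$ matter. Their weights $s^3e^{-s}/4$ are 0.0920, 0.2155, 0.3313, 0.2546, 0.0623 and 0.0023. They give $f(2.0)=0.513$ and $f(2.1)=0.490$, so the half point is $\xi=2.057$, which is Eq. 5.

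For a trilayer at finite $\tau$, the integrand acquires the factor $e^{-s^2/16\tau}\cosh(\xi/2\sqrt\tau)$. At $\tau=25.5$ this multiplies the peak by 0.972 and moves the half point to 2.07. Table 1 includes these corrections.

In a trap, the clouds (rms radius about 17 µm) are much larger than $a$, so we integrate $Kn_An_B$ over position. For Gaussian clouds, $\int n_An_B\,d^2r=N_AN_BM\omega_x\omega_z/4\pi k_BT$. We use $(\omega_x,\omega_z)=2\pi\times(42,48)$ Hz from (1).

To estimate the effect of thickness, let the interlayer distance have variance $\ell^2$. Because $\tilde V\propto e^{-qy}$, the band-preserving part of $|\tilde V|^2$ is multiplied by $1+q^2\ell^2$ to leading order. The axial confinement of (1) gives $\ell^2\approx0.019$, so the area rises by about $5\ell^2\approx10\%$. Table 1 omits this correction and the weak interband sidebands.

### Sum Rules for Interacting Layers

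We adapt the moment method of incoherent neutron scattering (12). Let $H_0$ describe the uncoupled layers, and let

$$W=\sum_{i\in A,\,j\in B}V_{ij}\,\sigma_i^+\sigma_j^-,\qquad V_{ij}=V(\mathbf r_i-\mathbf r_j).$$

For an initial eigenstate $\Psi$ with energy $E$, the total golden-rule rate is $2\pi\langle W\Psi|\delta(H_0-E+\varepsilon)|W\Psi\rangle$.

The layers start fully polarized, so different pairs $(i,j)$ lead to orthogonal spin configurations. The integral of the rate over $\varepsilon$ is therefore $2\pi\sum_{ij}\|V_{ij}\Psi\|^2$, whatever $H_0$ is. For independent homogeneous layers this gives $\mathcal A=2\pi\|V\|^2$.

If the intralayer forces are state independent, $H_0$ does not mix the spin configurations, and each pair contributes separately. The forces also commute with $V_{ij}$, so

$$(H_0-E)V_{ij}\Psi=[H_{\rm kin},V_{ij}]\Psi.$$

The first and second moments of $-\varepsilon$ are thus expectation values of $V_{ij}[H_{\rm kin},V_{ij}]$ and $[H_{\rm kin},V_{ij}]^\dagger[H_{\rm kin},V_{ij}]$.

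These operators act only on molecules $i$ and $j$. Their joint state is the product of the two one-body density matrices, which are diagonal in momentum by homogeneity. The two moments therefore equal those of $q^2+2\mathbf k\cdot\mathbf q$. Here $\mathbf q$ is weighted by $|\tilde V|^2$, and $\mathbf k=(\mathbf k_i-\mathbf k_j)/2$ is drawn from the true momentum distributions.

By isotropy, $\mathbf k\cdot\mathbf q$ has zero mean. The mean of $k^2$ is $E_{\rm kin}$, so the mean of $(2\mathbf k\cdot\mathbf q)^2$ is $2q^2E_{\rm kin}$. Equation S2 then gives $\bar\varepsilon=-5$ and $\sigma^2=10E_{\rm kin}+\tfrac{105}2-25$, which is Eq. 6. For an ideal 2D Fermi gas at $T=0$, $E_{\rm kin}=E_F/2$.

### Pair Scattering to All Orders

Let $G_k=(k^2+i0-p^2)^{-1}$ and $k'^2=k^2-\varepsilon$. The entrance and exit wave functions obey

$$\psi_0=e^{i\mathbf k\cdot\mathbf r}+G_kV\psi_1,\qquad \psi_1=G_{k'}V\psi_0. \tag{S4}$$

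Eliminating $\psi_0$ by Feshbach projection (13) gives

$$(k'^2-p^2-\Sigma)\psi_1=\chi,\qquad \chi=Ve^{i\mathbf k\cdot\mathbf r},\qquad \Sigma=VG_kV. \tag{S5}$$

Neither $\chi$ nor $\Sigma$ depends on the detuning, and $2\pi\|\chi\|^2=\mathcal A$.

Define the map onto scattering angles

$$(\Gamma_k\psi)(\hat{\mathbf k})=\frac1{2\sqrt2\,\pi}\int e^{-i\mathbf k\cdot\mathbf r}\psi\,d^2r,$$

so that $\Gamma_k^\dagger\Gamma_k=\delta(k^2-p^2)$. For $k'^2>0$, the exact and golden-rule rate coefficients at a given $\mathbf k$ are

$$K_{\mathbf k}=2\pi\|\Gamma_{k'}(\chi+\Sigma\psi_1)\|^2,\qquad K_{0,\mathbf k}=2\pi\|\Gamma_{k'}\chi\|^2. \tag{S6}$$

Both vanish when the exit channel is closed.

We use two elementary estimates. First, the kernel of $G_k$ is $-\tfrac i4H_0^{(1)}(k|\mathbf r-\mathbf r'|)$, and $|H_0^{(1)}(x)|^2\le2/\pi x$ (14). For real $h$, the Hilbert–Schmidt norm therefore gives

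$$\|hG_kh\|^2\le\frac{(h^2,h^2)}{8\pi k},\qquad (F,F')\equiv\iint\frac{F(\mathbf r)F'(\mathbf r')}{|\mathbf r-\mathbf r'|}\,d^2r\,d^2r'. \tag{S7}$$

Second, let $F,F'\ge0$. At fixed $\|F\|_1$ and $\|F\|_\infty$, the $1/r$ potential of $F$ is largest at the center of a uniform disk. Hence

$$(F,F')\le2\|F'\|_1\sqrt{\pi\|F\|_1\|F\|_\infty}. \tag{S8}$$

**Upper bounds.** Put $D=\Gamma_kV$. Then $\Sigma=\Sigma_R-i\pi D^\dagger D$, with $\Sigma_R$ Hermitian. Define

$$\tilde H=p^2+\Sigma_R,\qquad X=\pi D(k'^2+i0-\tilde H)^{-1}D^\dagger.$$

Since $D$ is Hilbert–Schmidt, this boundary value exists for almost every $\varepsilon$. The elastic block of the scattering matrix is

$$S=1-2\pi iD(k'^2+i0-p^2-\Sigma)^{-1}D^\dagger=(1-iX)(1+iX)^{-1}.$$

Let $Y=-\mathrm{Im}\,X=\pi^2D\,\delta(k'^2-\tilde H)D^\dagger\ge0$. Direct multiplication gives

$$1-S^\dagger S=4\,[(1+iX)^{-1}]^\dagger\,Y\,(1+iX)^{-1}.$$

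The Hermitian part of $1+iX$ is $1+Y\ge1$, so $\|(1+iX)^{-1}\|\le1$.

By flux conservation, the exchange cross section averaged over incident directions is $k^{-1}\mathrm{tr}(1-S^\dagger S)$. The relative speed is $2k$. The direction-averaged rate coefficient is thus at most $8\,\mathrm{tr}\,Y$. Evaluating the trace and averaging thermally,

$$K(\varepsilon)\le2\pi\Big\langle\,\langle\chi|\delta(k^2-\varepsilon-\tilde H)|\chi\rangle\,\Big\rangle. \tag{S9}$$

Because $\tilde H$ is Hermitian and independent of $\varepsilon$, integrating Eq. S9 gives $\int K\,d\varepsilon\le\mathcal A$. It also gives

$$\int(\varepsilon-\bar\varepsilon)^2K\,d\varepsilon\le2\pi\big\langle\|(k^2-p^2-\bar\varepsilon-\Sigma_R)\chi\|^2\big\rangle.$$

Without $\Sigma_R$, the right side equals $\mathcal A\sigma^2$. By the triangle inequality, $\Sigma_R$ adds at most $\langle\|\Sigma\|^2\rangle^{1/2}$ to $\sigma$.

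Now $\|V^2\|_1\le3\pi U^2/4$ and $\|V^2\|_\infty\le4U^2$. Equations S7 and S8 then give $\|\Sigma\|^2\le3\sqrt3\,\pi U^4/16k$. Averaging over $k$ yields $\langle\|\Sigma\|^2\rangle^{1/2}\le1.35\,U^2\tau^{-1/4}$, which proves Eq. 7.

**Lower bound.** Take $\theta=90^\circ$, so that $V=U(r^2-2)(1+r^2)^{-5/2}$. Its positive and negative parts satisfy

$$\|V_\pm\|_1=\frac{4\pi U}{3\sqrt3},\qquad \|V_+\|_\infty=\frac{2U}{5^{5/2}},\qquad \|V\|_\infty=2U.$$

Equation S1 gives $(V,V)=\pi^2U^2$, and Eq. S8 gives $(V_+,V_-)\le2.53U^2$. Hence $(|V|,|V|)=(V,V)+4(V_+,V_-)<20U^2$.

Set $w=|V|^{1/2}$, $\eta=\mathrm{sgn}\,V$ and $R_k=wG_kw$. Then

$$\|R_k\|^2\le\frac{0.8U^2}k,\qquad \|\Gamma_{k'}w\|^2\le\mathrm{tr}\,[w\,\delta(k'^2-p^2)\,w]=\frac{\|V\|_1}{4\pi}.$$

Call a collision *fast* if $k,k'\ge k_0\equiv3.2U^2$, and *slow* otherwise. For a fast collision, $\|R_k\|\|R_{k'}\|\le1/4$. Equation S5 can be written as

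$$w\psi_1=wG_{k'}\chi+R_{k'}\eta R_k\eta\,w\psi_1,$$

so $\|w\psi_1\|\le\tfrac43\|wG_{k'}\chi\|$. Since $\Sigma\psi_1=w\eta R_k\eta\,w\psi_1$,

$$\|\Gamma_{k'}\Sigma\psi_1\|^2\le\frac{16}9\,\frac{\|V\|_1}{4\pi}\,\frac{0.8U^2}k\,\|wG_{k'}\chi\|^2. \tag{S10}$$

As in Kato's smoothing method (15), Plancherel's theorem converts the detuning integral into a time integral:

$$\int\|wG_{k'}\chi\|^2d\varepsilon=2\pi\int_0^\infty\|we^{-ip^2t}\chi\|^2dt.$$

By Galilean invariance, $|e^{-ip^2t}\chi|(\mathbf r)=|e^{-ip^2t}V|(\mathbf r-2\mathbf kt)$. The thermal density of the displacement $2\mathbf kt$ is at most $1/4\pi\tau t^2$. Therefore

$$\big\langle\|we^{-ip^2t}\chi\|^2\big\rangle\le\|\chi\|^2\min\!\left(\|V\|_\infty,\frac{\|V\|_1}{4\pi\tau t^2}\right).$$

The time integral of the right side is at most $1.755\,U\tau^{-1/2}\|\chi\|^2$.

Let $d_{\mathbf k}^2\|\chi\|^2$ be the integral of $\|\Gamma_{k'}\Sigma\psi_1\|^2$ over the detunings for which the collision is fast. Equation S10 and the Cauchy–Schwarz inequality give

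$$\langle d_{\mathbf k}\rangle\le\frac43\left[0.385U\cdot0.8U^2\sqrt{\frac\pi\tau}\cdot2\pi\cdot\frac{1.755U}{\sqrt\tau}\right]^{1/2}<3.3\lambda.$$

From Eq. S6, $K_{0,\mathbf k}-K_{\mathbf k}\le4\pi\|\Gamma_{k'}\chi\|\|\Gamma_{k'}\Sigma\psi_1\|$. A second use of Cauchy–Schwarz shows that fast collisions contribute at most $2\langle d_{\mathbf k}\rangle\mathcal A$ to the left side of Eq. 8.

Slow collisions contribute at most their golden-rule weight. They have $|\mathbf k|<k_0$ or $|\mathbf k+\mathbf q|<k_0$, and each event has thermal probability at most $k_0^2/\tau$. Their weight is thus at most $2k_0^2\mathcal A/\tau<21\lambda^2\mathcal A$. This proves Eq. 8. For KRb at 334 nK, $\lambda=0.029$ and the bound is $0.21\mathcal A$.

**Uniform convergence.** We keep $\theta=90^\circ$ and let $c$ denote constants that depend only on $U$.

Since $\|wG_{k'}\chi\|\le\|R_{k'}\|\|V\|_1^{1/2}$, Eq. S10 gives $\|\Gamma_{k'}\Sigma\psi_1\|^2\le c/kk'$ for fast collisions. The thermal density of $k^2$ is at most $1/\tau$, and $2/kk'\le k^{-2}+k'^{-2}$. The fast contribution to $\langle1/kk'\rangle$ is therefore $O(\tau^{-1}\ln\tau)$, uniformly in $\varepsilon$. Equation 3 gives $K_0\le c\tau^{-1/2}$. By Eq. S6 and Cauchy–Schwarz, the fast parts of $K$ and $K_0$ then differ by $O(\tau^{-3/4}\sqrt{\ln\tau})$.

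At any fixed $\varepsilon$, slow collisions with an open exit channel have probability at most $2k_0^2/\tau$. Also $K_{0,\mathbf k}\le\|V\|_1^2/2$. It remains to show that $K_{\mathbf k}\le c$ for all $k$ and $k'$.

Let $\Pi_m$ project onto angular momenta $|l|\ge m$. This projection commutes with $R_k$. As $k\to0$, the kernel $G_k(r)-G_k(1)$ tends to $(\ln r)/2\pi$ and is dominated by $c(1+|\ln r|)$. The subtracted constant acts only on $l=0$. Hence $\Pi_1R_k$ has a Hilbert–Schmidt limit as $k\to0$. It is also continuous for $k>0$ and vanishes as $k\to\infty$. The family $\{\Pi_1R_k\}$ is thus relatively compact, so there is an $m$ with $\|\Pi_mR_k\|\le1/2$ for all $k$.

Equation S4 gives $w\psi_0=we^{i\mathbf k\cdot\mathbf r}+R_k\eta R_{k'}\eta\,w\psi_0$, so $\|\Pi_mw\psi_0\|\le\tfrac43\|V\|_1^{1/2}$. The waves with $|l|\ge m$ therefore contribute at most $\tfrac89\|V\|_1^2$ to $K_{\mathbf k}=2\pi\|\Gamma_{k'}V\psi_0\|^2$. Each of the other $2m-1$ waves contributes at most 2, by unitarity.

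Slow collisions thus change $K-K_0$ by $O(1/\tau)$. Dividing by $K_0(0)\sim\tau^{-1/2}$ proves Eq. 9. Because $f$ is strictly decreasing in $|\xi|$, uniform convergence implies convergence of the FWHM.

### Many-Body Area Bound

The argument uses analyticity in the detuning. The same idea underlies the Bode–Fano limit on impedance matching (16) and the trace identity for the Zakharov–Shabat system (17).

Let $Q\ge0$ count the molecules of layer A in state $|1\rangle$, and write

$$H=H_0+\varepsilon Q+W+W^\dagger,\qquad [H_0,Q]=0.$$

The operator $W$ raises $Q$ by one, and it is bounded because $|V|\le2U$. Reactions between unlike states may be included as absorbing terms of $H_0$ in the sectors $Q\ge1$. Loss from the polarized sector $Q=0$ is not included.

Take any normalized state $\Psi$ with $Q=0$, set $\Psi_s=e^{-iH_0s}\Psi$, and define

$$\alpha(\varepsilon)=\langle\Psi_t|e^{-iHt}\Psi\rangle.$$

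For real $\varepsilon$, $P\ge|\alpha|^2$. The function $\alpha$ is entire. For $\mathrm{Im}\,\varepsilon\le0$ the evolution is a contraction, since $Q\ge0$, and so $|\alpha|\le1$.

A bounded analytic function in a half-plane obeys the Poisson inequality: $\ln|\alpha|$ at an interior point is at most the Poisson average of its boundary values (18). At the point $\varepsilon=-i\kappa$ this reads

$$\int\frac{\kappa^2}{\varepsilon^2+\kappa^2}\,\big(-\ln|\alpha(\varepsilon)|^2\big)\,d\varepsilon\le-\pi\kappa\ln|\alpha(-i\kappa)|^2. \tag{S11}$$

Expand $\alpha(-i\kappa)$ in a Dyson series in $W+W^\dagger$. Only even orders $2m$ contribute. After any odd number of steps, $Q\ge1$. Thus $m$ of the time intervals are damped at a rate of at least $\kappa$, and each integrates to at most $1/\kappa$. The remaining time integrals give at most $t^m/m!$. The term of order $2m$ is therefore bounded by $(4\|W\|^2t/\kappa)^m/m!$, and the terms with $m\ge2$ sum to $O(\kappa^{-2})$.

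The $m=1$ term is

$$-\int_0^tds\int_0^{t-s}du\,e^{-\kappa u}\,\langle W\Psi_{s+u}|e^{-iH_0u}W\Psi_s\rangle=-\frac I\kappa+o(\kappa^{-1}),$$

where

$$I=\int_0^t\|W\Psi_s\|^2ds.$$

The right side of Eq. S11 thus tends to $2\pi I$ as $\kappa\to\infty$. The integrand on the left is nonnegative and increases with $\kappa$. Monotone convergence gives

$$\int(-\ln P)\,d\varepsilon\le2\pi I.$$

Convexity of $-\ln$ extends this inequality to mixed initial states. Orthogonality of the spin configurations gives $I=N_AN_Bt\,\overline{V^2}$, which proves Eq. 10. At order $W^2$, Parseval's theorem gives $\int(1-P)\,d\varepsilon=2\pi I$, so the constant cannot be improved.

Finally, $\overline{V^2}$ is at most $\|V\|^2$ times the maximum probability density of the in-plane pair separation. For Gaussian thermal clouds this maximum is $M\omega_x\omega_z/4\pi k_BT$. Restoring units and setting $\varepsilon=h\Delta$ gives Eq. 11.
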